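\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\IS}{\mathrm{I}\Sigma_{1}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\ISE}{\mathrm{ISE}}
\newcommand{\PISE}{\mathrm{PISE}}
\newcommand{\Sg}{\mathrm{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ifix}{\mathrm{I}_{\mathrm{fix}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Ko}{\mathrm{K}^{1}}

\begin{document}

\title{Self-embeddings of models of arithmetic; recovering the model from the semigroup}
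\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every countable nonstandard model $\M$ of $\IS$ is determined up to isomorphism by the abstract semigroup of its proper initial self-embeddings. The same holds for the monoid of its initial self-embeddings, and for the monoid of all its self-embeddings. In each case, every isomorphism of semigroups is induced by a unique isomorphism of models, and the semigroup is uniformly bi-interpretable with the full second order structure $(\M,\mathcal{P}(M))$. In particular, two countable models of Peano arithmetic are isomorphic iff their endomorphism monoids are isomorphic.
\end{abstract}

\section{Introduction}

Friedman \cite{fr} discovered in 1973 that each countable nonstandard model of Peano arithmetic, $\pa$, is isomorphic to a proper initial segment of itself. His theorem was extended to $\IS$ by Ressayre \cite{re}, and by Dimitracopoulos and Paris \cite{dp}. More recently, the resulting maps have been used to detect features of the model. Bahrami and Enayat \cite{be} characterized the cuts closed under exponentiation, and the strong $\Sigma_1$-elementary cuts, in terms of fixed points of proper initial self-embeddings. Bahrami \cite{ba} went on to prove:

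\begin{theorem}[Bahrami]
Let $I$ be a proper cut of a countable nonstandard $\M\models\IS$, and let $\M_0$ be an $I$-small $\Sigma_1$-elementary submodel of $\M$. Then $I$ is strong iff $M_0$ is the fixed point set of a proper initial self-embedding of $\M$.
\end{theorem}

Such results raise a general question: \textit{how much of a model is determined by its self-embeddings?} The corresponding question for automorphisms has been studied under saturation hypotheses \cite{ks,sch}:

\begin{theorem}[Kossak-Schmerl; Schmerl]
Let $\M$ and $\N$ be countable arithmetically saturated models of $\pa$ with isomorphic automorphism groups. Then the Turing jumps of their theories are recursively equivalent, and if $\M\equiv\N$ then $\M\cong\N$.
\end{theorem}

Some hypothesis is necessary here, since continuum many countable models of $\pa$ are rigid. We will see that self-embeddings determine the model completely, with no saturation hypothesis, even when only their composition table is given. Write $\SE(\M)$, $\ISE(\M)$ and $\PISE(\M)$ for the semigroups of all, of all initial, and of all proper initial self-embeddings of $\M$.

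\begin{theorem}\label{main}
Let $\Sg$ be one of $\SE$, $\ISE$, $\PISE$, and let $\M$ and $\N$ be countable nonstandard models of $\IS$.
\begin{itemize}
\item[(1)] For every semigroup isomorphism $\Phi:\Sg(\M)\to\Sg(\N)$ there is a unique isomorphism $\theta:\M\to\N$ such that $\Phi(f)=\theta f\theta^{-1}$ for all $f\in\Sg(\M)$.
\item[(2)] The semigroup $\Sg(\M)$ is bi-interpretable with the full second order structure $(\M,\mathcal{P}(M),\in)$, by parameter-free formulas which do not depend on $\M$.
\end{itemize}
\end{theorem}

Thus every second order property of $\M$, of which the strength of the standard cut is one example, is expressed by a single first order sentence about composition of self-embeddings. For comparison, even an $\omega$-categorical structure need not be recoverable from its endomorphism monoid \cite{bekp}. The action of the monoid of self-embeddings of $(\mathbb{Q},<)$ was interpreted in that monoid in \cite{tv}, and second order logic was interpreted in endomorphism semigroups of free algebras in \cite{sh}. We do not use the methods of these papers.

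The proof starts from the observation that $\PISE(\M)$ can tell whether a program with index in one cut halts between two other cuts, provided that all three cuts are isomorphic to $\M$. These cuts locate an element only approximately. So in section 3 we represent numbers as the sizes of widely spaced finite sets. In section 4 we show that an initial self-embedding can move any such set to a position where it is recorded by halting times. This step is reminiscent of Woodin's universal algorithm \cite{wo,ble}, but it is proved by a counting argument. Section 5 interprets $\M$ in $\PISE(\M)$. Section 6 defines the initial maps inside $\SE(\M)$, and section 7 completes the proof of Theorem \ref{main} and draws consequences.

\section{Preliminaries}

We collect here the notation and the known results that we need; \cite{hp} and \cite{kaye} are our general references. From now on, $\M$ is a countable nonstandard model of $\IS$.

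\begin{itemize}
\item A set or sequence is \textit{$\M$-finite} if it is coded by an element of $\M$, and we identify it with its code. A subset of $[0,c)$ has a code below $2^c$, and the code of a sequence bounds its entries. Tuples of standard length are coded by a polynomial pairing function $\langle x,y\rangle$. Bounded $\Sigma_1$-definable sets are $\M$-finite, and $\M$ satisfies the finite Ramsey theorem. Over $\mathrm{I}\Delta_0$, the theory $\IS$ is equivalent to \textit{strong $\Sigma_1$-collection}:
$$\forall u\ \exists v\ \forall x<u\ (\exists y\ \varphi(x,y)\rightarrow\exists y<v\ \varphi(x,y)),\qquad\varphi\in\Sigma_1 .$$

\item Primitive recursive relations and functions are given by their usual $\Delta_1$-definitions in $\IS$. Since $\IS$ proves the MRDP theorem \cite{gd}, every embedding between models of $\IS$ preserves $\Sigma_1$-formulas. Hence it preserves and reflects primitive recursive relations. This applies in particular to the inclusion of a cut which is a model of $\IS$.

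A \textit{partial $\Sigma_1$-function} sends $p$ to the first coordinate of the least $d$ such that $R(p,d)$, where $R$ is a fixed primitive recursive relation. The set of values of these functions at tuples from $X$ is $\Ko(\M;X)$. Two embeddings which agree on $X$ agree on $\Ko(\M;X)$.

\item An embedding is \textit{initial} if its image is an initial segment, and \textit{proper} if it is not onto. For $j\in\SE(\M)$ we put $\Ifix(j):=\{x:\ j(y)=y\text{ for all }y\leq x\}$. If $X$ is $\M$-finite, $j(X)$ is the object coded by the image of its code. For a set $X$ and initial $j$, this is also the pointwise image of $X$.

We use two results of \cite{be}. The first is a special case of \cite[Thm.~3.3]{be} (see also \cite[Thm.~2.3]{ba}); the hypothesis on standard systems made there is automatic for a cut.

\begin{theorem}[Bahrami-Enayat]\label{emb}
Let $J\models\IS$ be $\M$ or a cut of $\M$, let $I\subsetneq J$ be a cut closed under exponentiation, and let $u\in J$ and $z,b\in M$. Suppose that for every $\Delta_0$-formula $\delta$ and every $i\in I$,
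$$J\models\exists w\ \delta(i,u,w)\ \Rightarrow\ \M\models\exists w<b\ \delta(i,z,w).$$
Then there is an initial embedding $h:J\to\M$ which fixes $I$ pointwise and satisfies $h(u)=z$ and $h(J)<b$.
\end{theorem}

\begin{theorem}[Bahrami-Enayat {\cite[Thm.~A]{be}}]\label{ifix}
Every proper cut of $\M$ which is closed under exponentiation is $\Ifix(j)$ for some $j\in\PISE(\M)$.
\end{theorem}

\item Satisfaction for $\Delta_0$-formulas gives a primitive recursive relation $T$ such that, for each standard $\Delta_0$-formula $\delta$, the theory $\IS$ proves $T(\langle\ulcorner\delta\urcorner,i\rangle,u,w)\leftrightarrow\delta(i,u,w)$. For $J$ as in Theorem \ref{emb} and $c,u\in J$, put
$$\tp^J_c(u):=\{e<c:\ J\models\exists w\ T(e,u,w)\}.$$
This set has a code below $2^c$. We say that $z$ \textit{realizes $\tau$ below $b$} if $z<b$ and $\forall e\in\tau\ \exists w<b\ T(e,z,w)$. This is a primitive recursive relation of $z,\tau,b$. By collection, $u$ realizes $\tp^J_c(u)$ below some element of $J$. Theorem \ref{emb} immediately gives:

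\begin{cor}\label{real}
Let $I$, $J$ and $u$ be as in Theorem \ref{emb}, and let $c\in J\setminus I$. If $z$ realizes $\tp^J_c(u)$ below $b$, then some initial embedding $h:J\to\M$ fixes $I$ pointwise and satisfies $h(u)=z$ and $h(J)<b$.
\end{cor}

\item \textbf{Convention.} A family of objects attached to $\M$ is \textit{interpreted} in a semigroup of self-embeddings if its members are named by tuples from the semigroup, in such a way that being a name, and naming the same object, are first order definable from composition. A relation between such objects is \textit{definable} if the corresponding relation between names is. All defining formulas are required to be parameter-free and independent of $\M$. We may quantify over a family once it has been interpreted.
\end{itemize}

\section{Blocks and sparse sets}

In this section we introduce the objects which will represent numbers.

\begin{dfn}
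Let $\C:=\{j(M):\ j\in\PISE(\M)\}$ be the set of proper cuts of $\M$ which are isomorphic to $\M$. Write $x\ll y$ if some member of $\C$ contains $x$ but not $y$. Write $x\sim y$ if $x$ and $y$ lie in the same members of $\C$. The $\sim$-class $[x]$ is the \textit{block} of $x$, and $[X]:=\{[x]:x\in X\}$.
\end{dfn}

Blocks are convex, so they are linearly ordered, and $[x]<[y]$ iff $x\ll y$. Each member of $\C$ is a union of blocks. If $F$ is primitive recursive and $x\leq y\leq F(x)$, then $x\sim y$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] $M=\bigcup\C$, and each $J\in\C$ is the union of the smaller members of $\C$. Consequently, if $x\ll y$ then $x\ll z\ll y$ for some $z$.
\item[(2)] Each $k\in\PISE(\M)$ maps $\C$ onto $\{K\in\C:K\subsetneq k(M)\}$. Hence it preserves and reflects $\ll$, and maps blocks onto blocks.
\item[(3)] Each $f\in\SE(\M)$ preserves $\ll$.
\end{itemize}
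\end{lem}
\begin{proof}
Corollary \ref{real} with $J=\M$, $I=\NN$ and $z=u$ puts any given $u$ in a member of $\C$. The rest of (1) follows because $J\cong\M$, and (2) is clear. For (3), let $J\in\C$ contain $x$ but not $y$. If $i\in\NN$ and $J\models\exists w\ \delta(i,x,w)$, then $\M\models\exists w<y\ \delta(i,x,w)$, so $\M\models\exists w<f(y)\ \delta(i,f(x),w)$. By Theorem \ref{emb}, some copy of $J$ in $\C$ contains $f(x)$ but not $f(y)$.
\end{proof}

The relation $\ll$ is not definable in $\M$. We need a uniform strengthening of it which is visible to the semigroup, and which is separated from the negation of $\ll$ by a definable relation. The latter relation will play the part of an indicator.

\begin{dfn}
A \textit{gauge} is a triple $\gamma=(A,B,C)$ of members of $\C$ with $A\subsetneq B\subsetneq C$. Write $x\ll_\gamma y$ if there is an isomorphism $h$ from $C$ onto a member of $\C$ which fixes $A$ pointwise and satisfies $x\in h(B)$ and $y\notin h(C)$.
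\end{dfn}

The relation $x\ll_\gamma y$ depends only on the blocks of $x$ and $y$, and persists when $x$ decreases or $y$ increases. For $k\in\PISE(\M)$ it implies $k(x)\ll_{k\gamma}k(y)$, where $k\gamma:=(k(A),k(B),k(C))$; the witness is $khk^{-1}$.

\begin{lem}\label{lambda}
For every gauge $\gamma$ there is a relation $\Lambda_\gamma$, primitive recursive in a parameter from $M$, such that
$$x\ll_\gamma y\ \Rightarrow\ \Lambda_\gamma(x,y)\ \Rightarrow\ x\ll y.$$
\end{lem}
\begin{proof}
Let $\gamma=(A,B,C)$. Choose $u\in C\setminus B$ and a nonstandard $c\in A$. Then $\tau:=\tp^C_c(u)$ belongs to $A$. Let $\Lambda_\gamma(x,y)$ say that some $z>x$ realizes $\tau$ below $y$.

Suppose that $h$ witnesses $x\ll_\gamma y$. Then $h(u)>x$ and $h(\tau)=\tau$. As $u$ realizes $\tau$ below an element of $C$, its image $h(u)$ realizes $\tau$ below $y$. Next, suppose that $z$ witnesses $\Lambda_\gamma(x,y)$. Corollary \ref{real} with $I=\NN$ gives a copy of $C$ in $\C$ which contains $z$, and hence $x$, but not $y$.
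\end{proof}

For $\tau,d\in M$, the \textit{$\tau$-ladder from $d$} is the increasing sequence given by $g_0:=d$ and
$$g_{s+1}:=\text{the least }y\text{ such that some }z>g_s\text{ realizes }\tau\text{ below }y,$$
for as long as such a $y$ exists. The relation $g_s=y$ is primitive recursive in $\tau,d,s,y$. The point of the next lemma is that long ladders can be obtained from small parameters.

\begin{lem}\label{ladder}
Let $a,d,N\in M$ with $0\ll a$. There are $\tau<a$ and a gauge $\gamma$ such that, in the $\tau$-ladder from $d$, the terms $g_0,\dots,g_N$ exist and $g_s\ll_\gamma g_{s+1}$ for all $s<N$.
\end{lem}
\begin{proof}
Choose $A\subsetneq A'$ in $\C$ with $a\notin A'$, and $c\in A'\setminus A$. Then $2^c<a$. By strong $\Sigma_1$-collection, some $u$ exceeds every existing term $g_s$, $s\leq N$, of every $\tau$-ladder from $d$ with $\tau<2^c$. Choose $B\subsetneq C$ in $\C$ with $c,u\in B$. Put $\gamma:=(A,B,C)$ and $\tau:=\tp^C_c(u)$.

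If $s<N$ and $g_s$ exists, then $u>g_s$, and $u$ realizes $\tau$ below some element; so $g_{s+1}$ exists. By $\Sigma_1$-induction, $g_0,\dots,g_N$ exist. Let $z>g_s$ realize $\tau$ below $g_{s+1}$. Corollary \ref{real} with $I=A$ gives an initial $h:C\to\M$ which fixes $A$ pointwise and has $h(u)=z$ and $h(C)<g_{s+1}$. Since $g_s<z\in h(B)$, it witnesses $g_s\ll_\gamma g_{s+1}$.
\end{proof}

\begin{dfn}
A set $V$ of blocks is \textit{$\gamma$-separated} if $[0]\notin V$ and $v\ll_\gamma v'$ whenever $v<v'$ in $V$. It is \textit{sparse} if it is $\gamma$-separated for some gauge $\gamma$, and $V=[X]$ for some $\M$-finite $X$. Such an $X$ is a \textit{transversal} of $V$ if its elements lie in distinct blocks.
\end{dfn}

\begin{lem}\label{sparse}
\begin{itemize}
\item[(1)] A sparse set $V$ has a transversal, and all its transversals have the same cardinality in $\M$. We denote this cardinality by $|V|$.
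\item[(2)] If $X$ is a transversal of $V$, the sparse subsets of $V$ are the sets $[Y]$ with $Y$ an $\M$-finite subset of $X$.
\item[(3)] Every element of $M$ is $|V|$ for some sparse $V$.
\item[(4)] If $V$ is sparse and $k\in\PISE(\M)$, then $k(V)$ is sparse and $|k(V)|=k(|V|)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V$ be $\gamma$-separated, and let $Z$ be $\M$-finite with $[Z]\subseteq V$. By Lemma \ref{lambda}, two elements $x,y$ of $Z$ satisfy $x\sim y$ iff neither $\Lambda_\gamma(x,y)$ nor $\Lambda_\gamma(y,x)$ holds. So the restriction of $\sim$ to $Z$ is $\M$-finite. We can therefore select the least element of each class, and get a transversal. Taking for $Z$ the union of two transversals gives an $\M$-finite bijection between them. Part (2) follows in the same way. For (3), use the terms $g_1,\dots,g_n$ of a ladder from Lemma \ref{ladder}. For (4), the set $k(V)$ is $k\gamma$-separated, and has the transversal $k(X)$.
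\end{proof}

\section{Prescribing halting times}

For $c\in M$, let $t(c)$ be the least $w$ such that $T(c,0,w)$, if there is one. We call $c$ a \textit{program}, and say that it \textit{halts at} $t(c)$. Every element is a halting time, so for $x<y$ we may put
$$m(x,y):=\text{the least }c\text{ such that }x<t(c)\leq y.$$
This function is primitive recursive. For $J\subsetneq K$ in $\C$, call $(J,K)$ \textit{active} if some $c\in J$ halts in $K\setminus J$, and let $m(J,K)$ be the least such $c$. It exists because, for $c_0\in J$, the sets $\{c\leq c_0:t(c)\in J\}$ and $\{c\leq c_0:t(c)\in K\}$ are coded in $J$ and in $K$ respectively.

In this section we arrange for $m$ to take approximately prescribed values on a sequence of long intervals. All polynomials below are nonconstant, have coefficients in $\NN$, and satisfy $G(x)>x$.

\begin{dfn}
Let $G$ be a polynomial and $\bar a=\langle a_i:i<n\rangle$ a nonempty $\M$-finite sequence. A \textit{$G$-schedule} for $\bar a$ consists of a gauge $\gamma$ and an $\M$-finite array
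$$y_i^0\ll_\gamma y_i^1\ll_\gamma y_i^2\ll_\gamma y_i^3\ll_\gamma y_i^4\qquad(i<n)$$
such that $\max\bar a\leq y_0^0$ and, for all $i$:
\begin{itemize}
\item[(i)] if $i+1<n$ then $y_i^4\leq y_{i+1}^0$, with equality when $a_{i+1}<a_i$;
\item[(ii)] $m(y_i^0,y_i^4)\geq a_i$;
\item[(iii)] some program $c<G(a_i)$ satisfies $y_i^0<t(c)$ and $t(c)\sim y_i^0$.
\end{itemize}
\end{dfn}

The following lemma shows how a schedule is read by cuts.

\begin{lem}\label{read}
Given a $G$-schedule for $\bar a$, suppose that $l<i$ and $a_l>a_{l+1}>\dots>a_i$. Let $J,K\in\C$ satisfy $y_l^0\in J$, $y_i^0\in K\setminus J$ and $y_i^4\notin K$. Then $(J,K)$ is active and $a_i\leq m(J,K)<G(a_i)$. In particular, $m(J,K)\sim a_i$.
\end{lem}
\begin{proof}
By (i) and (ii), no program below $a_i$ halts in $(y_l^0,y_i^4]$, and this interval contains $K\setminus J$. The program in (iii) belongs to $J$, since $a_i\leq y_l^0$, and it halts in $K\setminus J$.
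\end{proof}

\begin{theorem}\label{sched}
For every partial $\Sigma_1$-function $F$ there is a polynomial $G$ with the following property. If $F(p)=\bar a$ is a nonempty sequence of distinct elements, with $p\leq a_i$ and $0\ll a_i$ for all $i$, then $\bar a$ has a $G$-schedule.
\end{theorem}
\begin{proof}
Let $d$ be the least witness in the definition of $F(p)$, so $d\geq\max\bar a$. Let $n$ be the length of $\bar a$, and put $N:=\sum_{i<n}(a_i+1)$. By Lemma \ref{ladder} there are $\tau<\min\bar a$ and a gauge $\gamma$ such that the $\tau$-ladder from $d$ satisfies $g_s\ll_\gamma g_{s+1}$ for all $s<4N$. Put
$$\ell_s:=m(g_{4s},g_{4s+4})\qquad(s<N).$$
The $\ell_s$ are pairwise distinct, because a program has at most one halting time.

For $i<n$, let $i^*$ be the least $l\leq i$ such that $a_l>a_{l+1}>\dots>a_i$. Inside $\M$ we run a process with \textit{states} $\sigma_s\leq n$. It starts with $\sigma_0:=0$, and stops if it reaches $n$. If $\sigma_s=i<n$, then
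$$\sigma_{s+1}:=\begin{cases}i+1&\text{if }\ell_s\geq a_i\quad(\text{step $s$ \textit{succeeds}}),\\ i^*&\text{if }\ell_s<a_i\quad(\text{step $s$ \textit{fails}}).\end{cases}$$

\textit{Claim: each state $i<n$ is visited at most $a_i+1$ times.} Suppose that $\sigma_s=\sigma_{s'}=i$ with $s<s'$. Let $s''\in[s,s')$ be least such that $\sigma_{s''+1}\leq i$, and put $l:=\sigma_{s''}$. Then $l\geq i$, step $s''$ fails, and $l^*\leq i$. Hence $\ell_{s''}<a_l\leq a_i$. So any two successive visits to $i$ enclose a step whose $\ell$-value is below $a_i$. There are at most $a_i$ such steps, and the claim follows.

By the claim, the process reaches $n$ within $N$ steps. Let $s_i$ be its last visit to the state $i$, and put $y_i^q:=g_{4s_i+q}$ for $q\leq4$. The state rises by at most one at each step. Hence step $s_i$ succeeds, which gives (ii), and $s_i<s_{i+1}$. If $a_{i+1}<a_i$, then $i+1$ is not of the form $l^*$. So the state $i+1$ can be entered only from $i$, and $s_{i+1}=s_i+1$. This gives (i).

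It remains to prove (iii). Let $R(\langle p,\tau,a,r\rangle,y)$ say that, in the process determined by $p$ and $\tau$, there are $s$ and $i$ such that
$$y=g_{4s},\qquad\sigma_s=i,\qquad a_i=a,\qquad|\{s'<s:\sigma_{s'}=i\}|=r.$$
This relation is primitive recursive, since $d$ and all the ladder terms needed to determine $\sigma_s$ are at most $y$. Write $R(x,y)$, provably in $\IS$, as $\exists v\ \delta_0(x,y,v)$ with $\delta_0\in\Delta_0$. Let $\delta(x,u,w)$ be $\exists y,v<w\ \delta_0(x,y,v)$. This formula depends only on $F$.

Fix $i<n$, let $r$ be the number of visits to $i$ before step $s_i$, and put
$$x:=\langle p,\tau,a_i,r\rangle,\qquad c:=\langle\ulcorner\delta\urcorner,x\rangle.$$
All of $p,\tau,r$ are at most $a_i$. So $c<G(a_i)$ for a polynomial $G$ depending only on $F$. As the entries of $\bar a$ are distinct, $y_i^0$ is the only $y$ with $R(x,y)$. Therefore $c$ halts and $t(c)>y_i^0$. If $J\in\C$ contains $y_i^0$, then it contains $x$, and $J\models R(x,y_i^0)$; hence $t(c)\in J$. Thus $t(c)\sim y_i^0$.
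\end{proof}

An arbitrary sequence need not have a short description, but one of its images does.

\begin{cor}\label{move}
There is a polynomial $G$ such that, for every nonempty $\M$-finite sequence $\bar a$ of distinct elements outside $[0]$, there is $k\in\PISE(\M)$ for which $k(\bar a)$ has a $G$-schedule.
\end{cor}
\begin{proof}
Let $F(p)$ be the first coordinate of the least pair $\langle z,b\rangle$ such that $z$ is a sequence whose entries exceed $p$, and $z$ realizes $p$ below $b$. Given $\bar a$, choose a nonstandard $c$ with $2^c<\min\bar a$, and put $p:=\tp^{\M}_c(\bar a)$. Then $F(p)$ is defined, since $\bar a$ is a candidate for $z$. By Corollary \ref{real} with $I=\NN$, some $k\in\PISE(\M)$ has $k(\bar a)=F(p)$. The entries of $k(\bar a)$ are distinct and exceed $p$, and they lie outside $[0]$ by Lemma \ref{basic}(2). So Theorem \ref{sched} applies.
\end{proof}

\section{Interpreting the model}

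Throughout this section, ``interpreted'' and ``definable'' refer to the semigroup $\PISE(\M)$. We interpret in turn the cuts in $\C$, the blocks, the sparse sets, and the elements of $M$.

\begin{lem}\label{cuts}
The family $\C$ is interpreted, and inclusion and the action $(k,J)\mapsto k(J)$ are definable. Moreover, we can quantify over isomorphisms $h$ between members of $\C$, and for $A\in\C$ properly contained in the domain of $h$ we can define $h(A)$ and express that $h$ fixes $A$ pointwise.
\end{lem}
\begin{proof}
Let $j$ name $j(M)$. We have $j(M)\subsetneq k(M)$ iff $j=kf$ for some $f\in\PISE(\M)$, and two cuts are equal iff neither is properly contained in the other. The action is given by composition. The isomorphisms between members of $\C$ are the maps $h=f'f^{-1}$ with $f,f'\in\PISE(\M)$. If $A\subsetneq f(M)$, write $A=fj(M)$. Then $h(A)=f'j(M)$, and $h$ fixes $A$ pointwise iff $f'j=fj$.
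\end{proof}

\begin{lem}\label{active}
The relation ``$(J,K)$ is active and $m(J,K)\in I$'' on $\C$ is definable.
\end{lem}
\begin{proof}
We claim that for $I\subsetneq J\subsetneq K$ in $\C$ the following are equivalent:
\begin{itemize}
\item[(a)] no program in $I$ halts in $K\setminus J$;
\item[(b)] some isomorphism $h$, from $K$ onto a member of $\C$ properly contained in $J$, fixes $I$ pointwise.
\end{itemize}
Assume (b). If $c\in I$ and $t(c)\in K$, then $t(c)=t(h(c))=h(t(c))\in J$. Now assume (a). Since $I$ is bounded in $J$, strong collection in $J$ gives $b\in J$ above all $t(c)\in J$ with $c\in I$. If $i\in I$ and $K\models\exists w\ \delta(i,0,w)$, then the least witness is $t(\langle\ulcorner\delta\urcorner,i\rangle)$. It lies in $J$ by (a), and so it is below $b$. Theorem \ref{emb} with $u=z=0$ gives (b).

By Lemma \ref{cuts}, (b) is definable. This settles the case $I\subsetneq J$. If $I\supseteq J$, the relation just says that $(J,K)$ is active, that is, that (a) fails for some member of $\C$ properly contained in $J$.
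\end{proof}

\begin{lem}\label{blocks}
The blocks are interpreted. The relations $v\subseteq I$, $v<v'$, $v\ll_\gamma v'$, $k(v)=v'$ and $m(J,K)\in v$ are definable.
\end{lem}
\begin{proof}
If $(J,K)$ is active and $m(J,K)\in k(M)$, let the triple $(k,J,K)$ name the block of $k^{-1}(m(J,K))$. Let all other triples name $[0]$. In the first case, the named block is contained in $I\in\C$ iff $m(J,K)\in k(I)$; and $[0]$ is contained in every $I\in\C$. So $v\subseteq I$ is definable by Lemma \ref{active}. A block is determined by the members of $\C$ which contain it. Hence equality of blocks is definable, and so are the other relations, by Lemma \ref{cuts}.

To see that every block has a name, let $0\ll x$, and apply Corollary \ref{move} to the sequence $(x+1,x)$. In the resulting schedule for its image under $k$, choose $J$ between $y_0^0$ and $y_1^0$, and $K$ between $y_1^0$ and $y_1^4$. By Lemma \ref{read}, the triple $(k,J,K)$ names $[x]$.
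\end{proof}

The next lemma is the main step. We need a first order condition which admits every sparse set, and which also forces a set of blocks to come from an $\M$-finite set.

\begin{lem}\label{family}
The sparse sets are interpreted, and membership of a block in a sparse set is definable.
\end{lem}
\begin{proof}
We give the empty set a separate name. Consider tuples $(k,I,J,\alpha,\beta)$ in which $k\in\PISE(\M)$, the cuts $I\subsetneq J$ are in $\C$, $I\subseteq k(M)$, and $\alpha<\beta$ are blocks above $J$. Put
$$\W:=\{K\in\C:\ \alpha\subseteq K,\ \beta\not\subseteq K\}.$$
For $K\in\W$ let $\rho(K)$ be the block named by $(k,J,K)$, and put $V:=\{\rho(K):K\in\W\}$. The tuple \textit{names} $V$ if the following hold:
\begin{itemize}
\item[(a)] for every $K\in\W$, the pair $(J,K)$ is active and $m(J,K)\in I$;
\item[(b)] $V$ is $\gamma$-separated for some gauge $\gamma$;
\item[(c)] there is a gauge $\gamma'$ such that, for every $v\in V$, there are $K\subsetneq K'$ in $\W$ with $\rho(K)=\rho(K')=v$, and blocks $b_0\ll_{\gamma'}b_1\ll_{\gamma'}b_2$ contained in $K'\setminus K$.
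\end{itemize}
These conditions, and membership in $V$, are definable by the preceding lemmas. It remains to show that the named sets are exactly the nonempty sparse sets.

\medskip
\textbf{Every named set is sparse.} Choose $c_0\in J\setminus I$, and $x_0\in J$ above all $t(c)\in J$ with $c\leq c_0$. The function $\mu(y):=m(x_0,y)$, for $y>x_0$, is nonincreasing. For $K\in\W$ we have
\begin{equation}\label{star}
\mu(y')\leq m(J,K)\leq\mu(y)\qquad\text{whenever }x_0<y\in K\text{ and }y'\notin K.
\end{equation}
The first inequality holds because $m(J,K)$ halts in $(x_0,y']$. For the second, either $\mu(y)>c_0>m(J,K)$, or $\mu(y)\leq c_0$, in which case $\mu(y)$ halts in $K\setminus J$ by the choice of $x_0$.

Fix $a\in\alpha$ and $b\in\beta$. Let $X$ be the set of all values $\mu(y)$ for which there are $y^-,y^+\in[a,b]$ with
$$\Lambda_{\gamma'}(y^-,y),\qquad\Lambda_{\gamma'}(y,y^+),\qquad\neg\Lambda_{k\gamma}(\mu(y^+),\mu(y^-)).$$
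Then $X$ is $\M$-finite. We show that $[X]=k(V)$.

Let $y^-,y,y^+$ be as displayed. By Lemma \ref{lambda} there are $K^-,K^+\in\C$ with $y^-\in K^-$, $y\in K^+\setminus K^-$ and $y^+\notin K^+$. Both cuts lie in $\W$, and (\ref{star}) gives
$$\mu(y^+)\leq m(J,K^+)\leq\mu(y)\leq m(J,K^-)\leq\mu(y^-).$$
If $\rho(K^+)\neq\rho(K^-)$, then (b) gives $m(J,K^+)\ll_{k\gamma}m(J,K^-)$. Then $\mu(y^+)\ll_{k\gamma}\mu(y^-)$, and so $\Lambda_{k\gamma}(\mu(y^+),\mu(y^-))$, a contradiction. Hence $\rho(K^+)=\rho(K^-)$, and $\mu(y)$ lies in the block $k(\rho(K^-))$.

Conversely, let $v\in V$. Take $K,K'$ and $b_0,b_1,b_2$ as in (c), and choose $y^-\in b_0$, $y\in b_1$ and $y^+\in b_2$. By (\ref{star}), the values of $\mu$ at these three points lie between $m(J,K')$ and $m(J,K)$, hence in the single block $k(v)$. By Lemma \ref{lambda}, the three displayed conditions hold. So $\mu(y)\in X\cap k(v)$.

Thus $[X]=k(V)$. In particular $\max X\in k(M)$, so $X=k(X_0)$ for an $\M$-finite $X_0$, and $V=[X_0]$. Together with (b), this shows that $V$ is sparse.

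\medskip
\textbf{Every nonempty sparse set is named.} Let $x_1>\dots>x_n$ list a transversal of the given set. Apply Corollary \ref{move} to $(x_1+1,x_1,\dots,x_n)$. We get $k$, and a $G$-schedule with gauge $\gamma'$ for the image sequence $a_0>a_1>\dots>a_{n'}$, where $n'=k(n)$. Choose $J\in\C$ between $y_0^0$ and $y_1^0$. Since $G(a_0)\in J\cap k(M)$, we can choose $I\in\C$ which contains $G(a_0)$ and is properly contained in both $J$ and $k(M)$. Put $\alpha:=[y_1^0]$ and $\beta:=[y_{n'}^4]$.

Let $K\in\W$. Whenever $y_i^0\in K$, some program below $G(a_0)$ halts in $K$ after $y_i^0$, by (iii). These halting times are bounded in $K$, by strong collection in $K$. Hence there is a largest $i$ with $y_i^0\in K$. We have $i\geq1$ and $y_i^4\notin K$. By Lemma \ref{read}, the pair $(J,K)$ is active, $m(J,K)\in I$, and $\rho(K)=[k^{-1}(a_i)]$.

For each $i$ with $1\leq i\leq n'$, choose $K$ between $y_i^0$ and $y_i^1$, and $K'$ between $y_i^3$ and $y_i^4$. Then $\rho(K)=\rho(K')=[k^{-1}(a_i)]$, and the blocks of $y_i^1,y_i^2,y_i^3$ are as required in (c). Thus $V$ is the given set, and (a), (b) and (c) hold.
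\end{proof}

\begin{lem}\label{equi}
The relation $|V|=|V'|$ between sparse sets is definable.
\end{lem}
\begin{proof}
Say that a pair of blocks $v<v'$ \textit{points to} a block $a$ if there are $J_0\subsetneq J_1\subsetneq K_1\subsetneq K_0$ in $\C$ such that $v\subseteq J_1\setminus J_0$, $v'\subseteq K_0\setminus K_1$, the pairs $(J_0,K_0)$ and $(J_1,K_1)$ are active, and both $m(J_0,K_0)$ and $m(J_1,K_1)$ lie in $a$. This relation is definable. It implies that
\begin{equation}\label{point}
m(y,y')\in a\qquad\text{for all }y\in v\text{ and }y'\in v',
\end{equation}
because $K_1\setminus J_1\subseteq(y,y']\subseteq K_0\setminus J_0$.

For a sparse set $W$ and $v\in W$, let $v^+$ be the successor of $v$ in $W$, if there is one. Say that a sparse $U\subseteq W$ \textit{lists} a sparse set $V$ \textit{in} $W$ if, for each $v\in U$, the pair $(v,v^+)$ points to a member of $V$, and the resulting map $U\to V$ is bijective. In this case $|U|=|V|$. Indeed, let $Y$ be a transversal of $W$, and let $Y_0\subseteq Y$ be the corresponding transversal of $U$. For $y\in Y_0$ let $y^+$ be its successor in $Y$. By (\ref{point}), $y\mapsto m(y,y^+)$ is an $\M$-finite bijection from $Y_0$ onto a transversal of $V$.

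We claim that nonempty sparse sets $V,V'$ satisfy $|V|=|V'|$ iff there are $k\in\PISE(\M)$, a sparse $W$, and sparse $U,U'\subseteq W$ such that:
\begin{center}
$U$ lists $k(V)$ in $W$, $\ U'$ lists $k(V')$ in $W$, and $v\mapsto v^{++}$ is a bijection from $U$ onto $U'$.
\end{center}
If these exist, then $k(|V|)=|U|=|U'|=k(|V'|)$ by Lemma \ref{sparse}, so $|V|=|V'|$.

Conversely, let $\langle x_i:i<n\rangle$ and $\langle x_i':i<n\rangle$ list transversals of $V$ and $V'$. Concatenate the quadruples
$$(4x_i+1,\ \ 4x_i,\ \ 4x_i'+3,\ \ 4x_i'+2)\qquad(i<n).$$
The result is a sequence of distinct elements. By Corollary \ref{move}, its image $\bar a$ under some $k$ has a schedule. Let $W$ be the sparse set of all the blocks $[y_i^2]$. Let $U$ and $U'$ consist of those with $i\equiv0$ and with $i\equiv2\pmod4$ respectively. For even $i$ we have $a_{i+1}<a_i$. Choose $J_0,J_1,K_1,K_0\in\C$ in the four successive intervals determined by
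$$y_i^0\ll y_i^2\ll y_{i+1}^0\ll y_{i+1}^2\ll y_{i+1}^4.$$
By Lemma \ref{read}, these cuts show that $([y_i^2],[y_{i+1}^2])$ points to $[a_{i+1}]$. Hence $U$ lists $k(V)$ and $U'$ lists $k(V')$, as required.
\end{proof}

\begin{theorem}\label{pise}
The model $\M$, together with the action $(k,x)\mapsto k(x)$, is interpreted in $\PISE(\M)$.
\end{theorem}
\begin{proof}
Let a name of a sparse set $V$ also name the element $|V|$. By Lemmas \ref{sparse}(3), \ref{family} and \ref{equi}, this interprets the set $M$. The elements $0$ and $1$ are named by the empty set and the singletons. By Lemma \ref{sparse}(2), the operations are defined as follows.
\begin{itemize}
\item $|V|=|V_1|+|V_2|$ iff $V$ is the disjoint union of two sparse sets of sizes $|V_1|$ and $|V_2|$.
\item For nonempty $V_1$ and $V_2$, we have $|V|=|V_1|\cdot|V_2|$ iff there is a sparse $U\subseteq V$ of size $|V_1|$ which contains $\min V$ and divides $V$ into intervals of size $|V_2|$. Here each interval runs from a member of $U$ up to, but not including, the next member of $U$, or to the end of $V$.
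\end{itemize}
The order is definable from addition. Finally, $k(|V|)=|k(V)|$, and $k(V)$ is definable from $k$ and $V$ by Lemma \ref{blocks}.
\end{proof}

\section{Arbitrary self-embeddings}

In $\ISE(\M)$, the proper maps are the noninvertible ones. In this section we define $\PISE(\M)$ inside $\SE(\M)$, and then recover the action of the maps outside $\PISE(\M)$. We begin by finding copies of $\M$ inside small submodels.

\begin{lem}\label{small}
For every $w\in M$ and every nonstandard $c\in M$ there is $h\in\SE(\M)$ such that $w\in h(M)\subseteq\Ko(\M;[0,c]\cup\{w\})$.
\end{lem}
\begin{proof}
Put $D:=\Ko(\M;[0,c]\cup\{w\})$, and enumerate $M$ as $u_0=w,u_1,u_2,\dots$. We choose $v_0=w,v_1,v_2,\dots$ in $D$ so that every $\Sigma_1$-formula true of $(u_0,\dots,u_n)$ is true of $(v_0,\dots,v_n)$. Then $u_n\mapsto v_n$ is the required embedding.

Given $v_0,\dots,v_n$, put $\tau:=\tp^{\M}_c(\langle u_0,\dots,u_{n+1}\rangle)$. For each standard $e$, the induction hypothesis gives $v$ and $b$ such that $\langle v_0,\dots,v_n,v\rangle$ realizes $\tau\cap[0,e)$ below $b$. By $\Sigma_1$-overspill, the same holds for a nonstandard $e$ with $2^e\leq c$. The code of $\tau\cap[0,e)$ is then below $c$, so the least such pair $\langle v,b\rangle$ belongs to $D$. Put $v_{n+1}:=v$.
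\end{proof}

\begin{theorem}\label{initial}
Let $j\in\SE(\M)$ and $K:=j(M)$. Then $j$ is initial iff, for all $h,h',k,k'\in\SE(\M)$,
$$kh(M)\subseteq K\ \text{ and }\ k'h'(M)\subseteq K\quad\Rightarrow\quad kh'(M)\subseteq K\ \text{ or }\ k'h(M)\subseteq K.$$
Consequently, $\PISE(\M)$ is definable in $\SE(\M)$.
\end{theorem}
\begin{proof}
The last assertion follows from the first, since $f(M)\subseteq K$ iff $f=jf'$ for some $f'\in\SE(\M)$.

Suppose that $K$ is an initial segment. By symmetry, we may assume that every element of $h(M)$ is bounded by an element of $h'(M)$. Then $k'h'(M)\subseteq K$ implies $k'h(M)\subseteq K$.

Now suppose that $a\notin K$ and $a<j(b)$. Let $\overline K$ be the downward closure of $K$. It is a model of $\mathrm{I}\Delta_0$ in which $K$ is cofinal and $\Delta_0$-elementary, hence $\Sigma_1$-elementary. For $\delta\in\Delta_0$ and $d\in K$, there is $d'\in K$ such that the $\Pi_1$-statement
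$$\forall x,p\leq d\ \forall y\ (\delta(x,p,y)\rightarrow\exists y'\leq d'\ \delta(x,p,y'))$$
holds in $K$, and hence in $\overline K$. So $\overline K$ satisfies strong $\Sigma_1$-collection, and $\overline K\models\IS$.

Choose a nonstandard $c$, and $c'$ above every standard iterate of exponentiation at $c$. Colour each pair $x<y$ by $\tp^{\M}_{c'}(\langle x,y\rangle)$. This colouring has at most $2^{c'}$ colours, and is $\M$-finite on bounded sets. By Ramsey's theorem and collection, there are $\M$-finite sets $Z<Z'$, each of size $b$, and elements $\tau,\beta$, such that every $\langle z,z'\rangle$ with $z\in Z$ and $z'\in Z'$ has colour $\tau$ and realizes $\tau$ below $\beta$. Fix $w\in Z$ and $w'\in Z'$. By Lemma \ref{small}, choose $h,h'\in\SE(\M)$ with
$$w\in h(M)\subseteq\Ko(\M;[0,c]\cup\{w\}),\qquad w'\in h'(M)\subseteq\Ko(\M;[0,c]\cup\{w'\}).$$

The $\M$-finite set $j(Z')$ has $j(b)>a$ elements. Let $z$ be its element with exactly $a$ predecessors in it. Then $z\notin K$, since otherwise $a\in K$. As $j:\M\to\overline K$ is $\Sigma_1$-elementary,
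$$\tp^{\overline K}_{j(c')}(\langle j(w),j(w')\rangle)=j(\tau).$$
As $j$ preserves primitive recursive relations, $\langle j(w),z\rangle$ realizes $j(\tau)$ below $j(\beta)$. Let $I$ be the least cut which contains $j(c)$ and is closed under exponentiation; then $I<j(c')$. Corollary \ref{real} gives an embedding $g:\overline K\to\M$ which fixes $I\cup\{j(w)\}$ pointwise and sends $j(w')$ to $z$.

Put $k:=gj$. It agrees with $j$ on $[0,c]\cup\{w\}$, and hence on $h(M)$. So $kh(M)\subseteq K$. But $k(w')=z$, so $kh'(M)\not\subseteq K$. Exchanging the roles of $Z$ and $Z'$, we obtain $k'$ with $k'h'(M)\subseteq K$ and $k'h(M)\not\subseteq K$.
\end{proof}

To recover the action of an arbitrary self-embedding, we encode each element by two approximate positions.

\begin{lem}\label{chi}
There is a primitive recursive function $\chi$ such that, for every $n\in M$, there are $x_0\ll x_1<y_0\ll y_1$ for which $\chi$ has the constant value $n$ on $[x_0,x_1]\times[y_0,y_1]$.
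\end{lem}
\begin{proof}
Let $G$ be given by Theorem \ref{sched} for the function sending $p$ to the sequence $(p+1,p)$, and write $G^{(N)}$ for its $N$-th iterate. For $x<y$, let $\chi(x,y)$ be the first coordinate of the largest $N$ such that $G^{(N)}(0)\leq m(x,y)$. Otherwise put $\chi(x,y):=0$.

Given $n$, choose $q$ so large that $p:=G^{(\langle n,q\rangle)}(0)$ satisfies $0\ll p$. Take a $G$-schedule for $(p+1,p)$. If $x\in[y_0^0,y_0^4]$ and $y\in[y_1^1,y_1^4]$, then (i), (ii) and (iii) give $p\leq m(x,y)<G(p)$. Hence $\chi(x,y)=n$.
\end{proof}

\begin{theorem}\label{action}
Let $\Sg$ be one of $\SE$, $\ISE$, $\PISE$. Then $\M$, together with the action of $\Sg(\M)$ on it, is interpreted in $\Sg(\M)$.
\end{theorem}
\begin{proof}
By Theorem \ref{pise}, we may assume that $\Sg$ is $\SE$ or $\ISE$. Since $\PISE(\M)$ is definable in $\Sg(\M)$, that theorem interprets $\M$ and the action of $\PISE(\M)$. In particular, the relation $x\in J$ for $J\in\C$ is definable. For $f\in\Sg(\M)$, and $J=j(M)$ and $K=k(M)$ in $\C$, we have $f(J)\subseteq K$ iff $fj\in k\,\Sg(\M)$. So this relation is definable too.

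Say that $x$ is \textit{$f$-between} $x_0$ and $x_1$ if there are $J,K,J',K'\in\C$ such that
$$x_0\in J,\quad f(J)\subseteq K,\quad x\notin K,\qquad\text{and}\qquad x_1\notin J',\quad f(J')\not\subseteq K',\quad x\in K'.$$
This is definable, and it implies $f(x_0)<x<f(x_1)$. Moreover, such an $x$ exists whenever $x_0\ll x_1$. Indeed, choose $x_0\ll z_0\ll z\ll z_1\ll x_1$, and put $x:=f(z)$. By Lemma \ref{basic}(3), $f(z_0)\ll x\ll f(z_1)$. Take $J$ between $x_0$ and $z_0$, $K$ between $f(z_0)$ and $x$, $J'$ between $z_1$ and $x_1$, and $K'$ between $x$ and $f(z_1)$.

We claim that $f(n)=n'$ iff there are $x_0,x_1,y_0,y_1,x,y$ such that:
\begin{itemize}
\item $\chi$ has the constant value $n$ on $[x_0,x_1]\times[y_0,y_1]$;
\item $x$ is $f$-between $x_0$ and $x_1$, and $y$ is $f$-between $y_0$ and $y_1$;
\item $\chi(x,y)=n'$.
\end{itemize}
The first condition is primitive recursive. So it implies that $\chi$ has the constant value $f(n)$ on $[f(x_0),f(x_1)]\times[f(y_0),f(y_1)]$, and the second condition then gives $\chi(x,y)=f(n)$. By Lemma \ref{chi} and the preceding paragraph, the first two conditions can be met for every $n$. This proves the claim.
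\end{proof}

\section{Reconstruction}

One more step is needed for the main theorem: we must interpret arbitrary subsets of $M$. Here we use the characterization of the cuts $\Ifix(j)$.

\begin{lem}\label{subsets}
The family $\mathcal{P}(M)$ is interpreted in $\Sg(\M)$, and membership is definable.
\end{lem}
\begin{proof}
We work with the model and the action given by Theorem \ref{action}. By Theorem \ref{ifix}, $\NN$ is the intersection of the cuts $\Ifix(j)$ for $j\in\PISE(\M)$. So $\NN$ is definable. Put $2_0:=0$ and $2_{y+1}:=2^{2_y}$. For any proper cut $I$, the set $\{x:x\leq2_y\text{ for some }y\in I\}$ is a proper cut closed under exponentiation. Hence, again by Theorem \ref{ifix}, $I=\{y:2_y\in\Ifix(j)\}$ for some $j\in\PISE(\M)$. Thus we can quantify over all proper cuts of $\M$.

Let $A=\{a_n:n\in\NN\}$ be a nonempty subset of $M$. Choose $k\in\PISE(\M)$, an element $B\notin k(M)$, and a nonstandard $e$. The digits $d_n:=k(a_n)+1$ satisfy $1\leq d_n\leq B-2$. Put
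$$s_n:=\sum_{i\leq n}d_iB^{e-i},\qquad I:=\{x:\ x<s_n\text{ for some }n\in\NN\}.$$
Then $I$ is a proper cut, and for $n\in\NN$ the largest multiple of $B^{e-n}$ in $I$ is $s_n$. Therefore $x\in A$ iff there is $n\in\NN$ such that the largest $q$ with $qB^{e-n}\in I$ satisfies $q\equiv k(x)+1\pmod B$. So one formula defines every nonempty subset of $M$, as the parameters $k,B,e,I$ vary. We give the empty set a separate name.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The formulas in Theorem \ref{action} have no parameters and do not depend on the model. So $\Phi$ induces an isomorphism $\theta:\M\to\N$ such that $\theta(f(x))=\Phi(f)(\theta(x))$ for all $f$ and $x$.

For uniqueness, it suffices to show that an automorphism $\pi$ of $\M$ which commutes with every $k\in\PISE(\M)$ is trivial. We have $\pi(k(M))=k(\pi(M))=k(M)$. So $\pi$ fixes every member of $\C$ setwise, and hence every block. If $X$ is a transversal of a sparse set $V$, then so is $\pi(X)$, and therefore $\pi(|V|)=|V|$. By Lemma \ref{sparse}(3), $\pi$ is the identity.

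(2) Theorem \ref{action} and Lemma \ref{subsets} interpret $(\M,\mathcal{P}(M),\in)$ in $\Sg(\M)$. In the other direction, we represent a self-embedding by its graph. The map sending $f$ to its graph is definable in $\Sg(\M)$, because the action is. The map sending a tuple of graphs to the element or subset that it names is definable in $(\M,\mathcal{P}(M),\in)$, because $\C$, the blocks, the sparse sets and their sizes all have second order definitions in $\M$. So both composite interpretations are definably isomorphic to the identity.
\end{proof}

The endomorphisms of the semiring $(M,+,\cdot,0,1)$ are exactly the self-embeddings of $\M$, since $x<y$ iff $y=x+z+1$ for some $z$. The standard model has no endomorphism other than the identity, whereas a countable nonstandard model of $\IS$ does. We therefore obtain:

\begin{cor}
Two countable models of $\IS$, and in particular two countable models of $\pa$, are isomorphic iff their endomorphism monoids are isomorphic.
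\end{cor}

Theorem \ref{main} also determines the symmetries and the first order theories of the three semigroups.

\begin{cor}
Let $\Sg$, $\M$ and $\N$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(1)] Conjugation is an isomorphism from $\Aut(\M)$ onto $\Aut(\Sg(\M))$. In particular, all automorphisms of the monoids $\SE(\M)$ and $\ISE(\M)$ are inner.
\item[(2)] $\Sg(\M)\equiv\Sg(\N)$ iff $\M$ and $\N$ satisfy the same sentences of full second order logic.
\item[(3)] For each of the properties ``$\NN$ is strong in $\M$'', ``$\M\models\pa$'' and ``$\M$ is recursively saturated'', there is one sentence in the language of semigroups which holds in $\Sg(\M)$ iff $\M$ has that property.
\item[(4)] If $\mathrm{V}=\mathrm{L}$, then $\Sg(\M)\equiv\Sg(\N)$ iff $\M\cong\N$.
\end{itemize}
\end{cor}
\begin{proof}
Part (1) is Theorem \ref{main}(1) with $\N=\M$. Parts (2) and (3) follow from Theorem \ref{main}(2), since the properties in (3) are expressible in second order logic. Part (4) follows from (2) and the theorem of Ajtai \cite{aj} that, under $\mathrm{V}=\mathrm{L}$, second order equivalent countable structures in a finite language are isomorphic.
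\end{proof}

\begin{rem}
The hypotheses of Theorem \ref{main} cannot simply be dropped. An $\omega_1$-like model has no proper initial self-embedding, so countability is needed for $\PISE$. Next, suppose that $\Ko(\M):=\Ko(\M;\emptyset)$ is nonstandard, and let $\mathrm{I}^1(\M)$ be its downward closure. Every self-embedding of either structure fixes $\Ko(\M)$ pointwise, by \cite[Thm.~3.1]{be}. Hence $\mathrm{I}^1(\M)$ is a model of $\mathrm{B}\Sigma_1+\mathrm{Exp}$ with no proper initial self-embedding, and $\Ko(\M)$ is a model of $\mathrm{I}\Delta_0+\mathrm{Exp}$ with no self-embedding except the identity. Varying the $\Sigma_1$-theory of $\M$ gives nonisomorphic examples. So $\IS$ cannot be weakened to $\mathrm{B}\Sigma_1+\mathrm{Exp}$ for $\PISE$, nor to $\mathrm{I}\Delta_0+\mathrm{Exp}$ for $\SE$ or $\ISE$. We do not know whether $\SE(\M)$ determines $\M$ among the countable models of $\mathrm{B}\Sigma_1+\mathrm{Exp}$.
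\end{rem}

\end{document}
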